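\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\claim}[1]{\par\medskip\noindent\textit{Claim #1.}\ }
\newcommand{\claimproof}{\par\smallskip\noindent\textit{Proof of the claim.}\ }
\newcommand{\claimend}{\hfill$\dashv$\par\medskip}

\title{\Large\bf The forcing density of induced subgraphs of given sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove two conjectures of Erd\H os, F\"uredi, Rothschild and S\'os~\cite{efrs} on the proportion $\sigma(m,f)$ of edge numbers that force an induced subgraph with $m$ vertices and $f$ edges. The first predicts the value $1/r$ for a family of pairs $(m,f)$, and was known for all $r$ except $3$ and $4$. We determine $\sigma(m,f)$ for every pair in these two cases, and find infinitely many counterexamples in each. The second says that the upper limit defining $\sigma(m,f)$ is always a limit. It fails for $(m,f)=(38,325)$. The proofs combine the method of Lin and Chen~\cite{linchen} for $k$-edge induced subgraphs with Gauss' theorem on three squares and Duke's equidistribution theorems.
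\end{abstract}

\section{Introduction}
Tur\'an's theorem tells us which numbers of edges force a clique of a given size. In 1999, Erd\H os, F\"uredi, Rothschild and S\'os~\cite{efrs} asked the same question for induced subgraphs of which only the numbers of vertices and edges are prescribed. Let $S_n(m,f)$ be the set of all $e\in\{0,\ldots,\binom n2\}$ such that every graph with $n$ vertices and $e$ edges has an induced subgraph with $m$ vertices and $f$ edges. The \emph{forcing density} of $(m,f)$ is
\[
\sigma(m,f):=\limsup_{n\to\infty}s_n(m,f),\qquad\text{where } s_n(m,f):=|S_n(m,f)|\Big/\binom n2 .
\]
They showed that $\sigma(m,f)=1$ for five pairs, that $\sigma(m,f)\le 2/3$ for all others, and that $\sigma(m,f)=0$ for most pairs. He, Ma and Zhao~\cite{hmz} replaced $2/3$ by the optimal $1/2$. Pairs with $S_n(m,f)=\emptyset$ for large $n$ were found in~\cite{aw}, and hypergraphs are treated in~\cite{abcw}.

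Positive forcing densities were obtained in~\cite{efrs} for the following pairs. We call $(m,f)$ \emph{special} if there are positive integers $a,b,c$ with
\begin{equation}\label{eq:special}
f=\binom a2=\binom m2-\binom b2=c\,(m-c).
\end{equation}
Its \emph{rank} is the least $r$ such that some disjoint union of $r+1$ cliques has $m$ vertices and $f$ edges. Erd\H os et al.\ proved that $\sigma(m,f)\ge 1/r$, with equality for $r\ge 9$, and made the following conjecture.
\begin{center}
\fbox{\textsc{Conjecture A.} Every special pair of rank $r$ has $\sigma(m,f)=1/r$.}
\end{center}
He, Ma and Zhao~\cite{hmz} confirmed it for $r=2$ and $r\ge5$. This left the ranks $3$ and $4$ open.

Our main result (Theorem~\ref{theo:main}) determines $\sigma(m,f)$ for \emph{every} special pair of these two ranks. The value is $1/3$ or $1/2$ in rank $3$, and $1/4$, $13/48$ or $5/16$ in rank $4$. An explicit finite test decides which value applies. Each of $1/2$, $13/48$ and $5/16$ occurs infinitely often, so Conjecture~A is false in both remaining cases. For example, $(59,630)$ has rank $3$, $(38,325)$ has rank $4$, and
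\[
\sigma(59,630)=\frac12,\qquad \sigma(38,325)=\frac5{16}.
\]
We do not treat pairs that are not special.

\head{Our approach}
The earlier upper bounds for large $r$ show that unions of $r$ cliques have almost every possible number of edges. This is not so for $r=3$, and for $r=4$ it is not so when $n$ is even. We therefore have to find out whether any other graphs can supply the missing edge numbers.

For this we use the combinatorial idea behind the algorithm of Lin and Chen~\cite{linchen} for finding a $k$-edge induced subgraph. They list a few structures, such as a clique with an apex or with a matching attached, in which the number of edges can be adjusted in steps of one. By Ramsey's Theorem, a graph without these structures consists, up to boundedly many vertices, of parts in which all degrees are extremely small or extremely large. Three large cliques with no edges between them are then dealt with by a theorem of Gauss.

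In our problem the number of vertices is prescribed as well. So three cliques no longer suffice, and they become our starting point. An $(m,f)$-free graph whose density is bounded away from $0$ and is at most $1/2-\eps$ contains three large cliques with no edges between them. If $(m,f)$ passes our test, then we can hit $f$ exactly as soon as some vertex has many neighbors and many non-neighbors in one clique, or a large matching is added or deleted. Consequently, all vertices have extreme degrees into the cliques, and there are only two possibilities. The graph may be a bounded modification of three cliques. Then its number of edges is governed by the form $u^2+uv+v^2$, which misses almost all integers. Otherwise it is exactly a union of four cliques. Then its number of edges is governed by $u^2+v^2+w^2$, which misses the integers $4^i(8j+7)$. If $(m,f)$ fails the test, then Duke's theorems provide the missing graphs.

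\head{The existence of the limit}
The second conjecture of~\cite{efrs} concerns all pairs; see also~\cite[Section~5]{hmz}.
\begin{center}
\fbox{\textsc{Conjecture B.} The limit $\lim_{n\to\infty}s_n(m,f)$ exists for every pair $(m,f)$.}
\end{center}
He, Ma and Zhao showed that it holds when $S_n(m,f)$ essentially consists of few intervals. We find that $S_n(m,f)$ can contain arithmetic progressions that depend on $n$ modulo $4$. In particular, $s_n(38,325)$ tends to $1/4$ for odd $n$, to $13/48$ for $n\equiv0\pmod 4$, and to $5/16$ for $n\equiv2\pmod4$. So Conjecture~B is false too.

\head{Organization of the paper}
Section~\ref{sec:pre} collects notation and known results. In Section~\ref{sec:pos} we describe structures that contain $(m,f)$, and in Section~\ref{sec:forms} we construct graphs with prescribed numbers of edges from quadratic forms. Section~\ref{sec:main} contains the proof of the main theorem, and Section~\ref{sec:ex} the counterexamples.

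\section{Preliminaries}\label{sec:pre}
We write $[k]:=\{1,\ldots,k\}$. Throughout, $m\ge2$ and $0\le f\le\binom m2$.

\head{Graphs}
All graphs are finite and simple. A graph \emph{contains} $(m,f)$ if it has an induced subgraph with $m$ vertices and $f$ edges, and it is \emph{$(m,f)$-free} otherwise. A class of graphs \emph{realizes} $(n,e)$ if one of its members has $n$ vertices and $e$ edges. The \emph{density} of such a graph, and of the pair $(n,e)$, is $e/\binom n2$. Two disjoint vertex sets are \emph{complete} (\emph{anticomplete}) to each other if all (none) of the pairs between them are edges.

A \emph{union of $k$ cliques} is a graph whose vertices can be partitioned into $k$ pairwise anticomplete cliques, which may be empty. The possible edge numbers of such graphs on $n$ vertices form the set
\[
\cC_k(n):=\Big\{\sum_{i\in[k]}\binom{x_i}2 \;\Big|\; x_i\ge0,\ \sum_{i\in[k]}x_i=n\Big\}.
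\]
Thus the rank of a special pair is the least $r$ with $f\in\cC_{r+1}(m)$. We let $t_k(n):=\min\cC_k(n)$. This minimum is attained by parts as equal as possible, so $t_k(n)=(1/k+o(1))\binom n2$.

By Ramsey's Theorem there is a number $R(\ell)$ such that any $R(\ell)$ vertices of a graph include a clique or an independent set of size $\ell$. We also need the Erd\H os--Stone Theorem~\cite{es}: for $k,t\ge1$ and $\eps>0$, every sufficiently large graph of density at least $1-1/k+\eps$ has a complete $(k+1)$-partite subgraph with parts of size $t$.

\head{Quadratic forms}
The \emph{core} of a positive integer is what remains after dividing it by the largest possible power of $4$. By Gauss' theorem, a positive integer is a sum of three squares if and only if its core is not $7$ modulo $8$.

The next theorem is due to Duke~\cite{duke}. For the generality stated here, see Duke and Schulze-Pillot~\cite{dsp} for the first part and Clozel and Ullmo~\cite{cu} for the second.

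\begin{theo}\label{theo:duke}
\begin{enumerate}
\item[(1)] As $N\to\infty$ with $N\not\equiv0,4,7\pmod 8$, the points $(u,v,w)/\sqrt N$ with $u,v,w\in\mathbb Z$ and $u^2+v^2+w^2=N$ become equidistributed on the unit sphere.
\item[(2)] As $N\to\infty$ with $N\equiv0,3\pmod4$, the points $(-B+i\sqrt N)/(2A)$ of the primitive positive definite integral forms $AX^2+BXY+CY^2$ with $4AC-B^2=N$ become equidistributed in $\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$ with respect to the hyperbolic measure.
\end{enumerate}
\end{theo}

We only use that some point comes close to $(1,0,0)$ in (1), and that some form is equivalent to one whose point is close to $(-1+i\sqrt3)/2$ in (2). That is, for every $\delta>0$ and all sufficiently large $N$:
\begin{itemize}
\item[(D1)] If $N\not\equiv0,4,7\pmod8$, then $N=u^2+v^2+w^2$ for integers with $|v|,|w|\le\delta\sqrt N$.
\item[(D2)] If $N\equiv0,3\pmod4$, then $N=4AC-B^2$ for integers $A,B,C$ between $(1-\delta)\sqrt{N/3}$ and $(1+\delta)\sqrt{N/3}$.
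\end{itemize}

\section{Some structures that contain $(m,f)$}\label{sec:pos}
In this section $(m,f)$ is a special pair of rank $r\in\{3,4\}$, and $a,b,c$ are as in~\eqref{eq:special}. Note that $a,b,c\le m$ and $f\notin\cC_3(m)$.

\begin{lem}\label{lem:t2}
We have $f<t_2(m)$.
\end{lem}
\begin{proof}
Suppose that $f\ge t_2(m)$. We have $f=c(m-c)\le\lfloor m^2/4\rfloor$ and $t_2(m)+\lfloor m^2/4\rfloor=\binom m2$. So both $\binom a2=f$ and $\binom b2=\binom m2-f$ lie in the interval $[t_2(m),\lfloor m^2/4\rfloor]$, which has length $\lfloor m/2\rfloor$. Since $m\ge3$, we have $t_2(m)>\binom{\lfloor m/2\rfloor}2$, and thus $a,b>\lfloor m/2\rfloor$. If $a\ne b$, then $|\binom a2-\binom b2|\ge\min\{a,b\}$ exceeds the length of the interval. Hence $a=b$. But then $f=\binom m2-c(m-c)=\binom c2+\binom{m-c}2\in\cC_2(m)$, a contradiction.
\end{proof}

For every $\ell$ let $\rho(\ell):=R(\max\{\ell,\,m4^m+1\})$.

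\begin{lem}[\bf cliques everywhere]\label{lem:ramsey}
Let $G$ be an $(m,f)$-free graph with a clique of size $2m$. Then any $\rho(\ell)$ vertices of $G$ include a clique of size $\ell$.
\end{lem}
\begin{proof}
Let $K$ be the clique of size $2m$. It suffices to exclude an independent set of size $m4^m+1$. Such a set has at least $m4^m$ vertices outside $K$. So it has an $m$-element subset $I$, disjoint from $K$, whose vertices all have the same neighbors in $K$. Then some $m$-element set $K'\subseteq K$ is anticomplete or complete to $I$. In the first case, $a$ vertices of $K'$ and $m-a$ vertices of $I$ span $\binom a2=f$ edges. In the second case, $b$ vertices of $I$ and $m-b$ vertices of $K'$ span $\binom m2-\binom b2=f$ edges.
\end{proof}

\begin{defn}[\bf frame]
A \emph{$k$-frame of size $L$} in a graph consists of $k$ disjoint, pairwise anticomplete cliques $A_1,\ldots,A_k$, each with at least $L$ vertices.
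\end{defn}

For $k=r$, the next lemma gives the lower bound $\sigma(m,f)\ge1/r$ of~\cite{efrs}. A similar use of Ramsey's Theorem appears in~\cite{abcw}.

\begin{lem}\label{lem:frame}
Let $k,L\ge1$ and $\eps>0$. Every sufficiently large $(m,f)$-free graph $G$ with density in $[\eps,1/k-\eps]$ has a $(k+1)$-frame of size $L$.
\end{lem}
\begin{proof}
By the Erd\H os--Stone Theorem, $G$ has two sets of size $R(2m)$ that are complete to each other. If both include an independent set of size $2m$, then $G$ has an induced $K_{c,m-c}$, which has $f$ edges. So $G$ has a clique of size $2m$. The same theorem, applied to the complement, gives $k+1$ pairwise anticomplete sets of size $\rho(L)$ in $G$. By Lemma~\ref{lem:ramsey}, each includes a clique of size $L$.
\end{proof}

\begin{defn}[\bf test classes]
We define eight classes of graphs. Every member comes with four cliques, which may be empty.
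\begin{itemize}
\item[(T1)] For $j\in\{2,3\}$, a graph in $\cP_j$ is a union of three cliques together with a fourth clique $W$, which is complete to the first $j$ of them and anticomplete to the rest.
\item[(T2)] For $j\in\{0,2,3,4\}$, a graph in $\cQ_j$ is a union of four cliques together with one more vertex, which is complete to the first $j$ of them and anticomplete to the rest.
\item[(T3)] A graph in $\cQ_+$ (in $\cQ_-$) is a union of four cliques with one edge added (deleted).
\end{itemize}
The pair $(m,f)$ is \emph{$3$-sensitive} if both classes in (T1) realize it. It is \emph{$4$-sensitive} if all six classes in (T2) and (T3) realize it.
\end{defn}

Consider a graph in (T1) with $n$ vertices whose first three cliques have sizes $x,y,z$. Its number of \emph{non-edges} is
\begin{equation}\label{eq:nonedges}
xy+z(n-z)\ \text{ in }\cP_2,\qquad\text{and}\qquad xy+yz+zx\ \text{ in }\cP_3 .
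\end{equation}
Moving $W$ into the first clique shows that this graph has a union of three cliques as a spanning subgraph. Hence
\begin{equation}\label{eq:t3}
f\ge t_3(m)\qquad\text{if $(m,f)$ is $3$-sensitive.}
\end{equation}

\begin{lem}[\bf all or nothing]\label{lem:test}
Let $\cX$ be a class in (T1) or, if $r=4$, any test class. If $\cX$ realizes $(m,f)$, then every graph in $\cX$ whose four cliques have size at least $m$ contains $(m,f)$. Otherwise every graph in $\cX$ is $(m,f)$-free.
\end{lem}
\begin{proof}
A graph in $\cX$ with cliques of size at least $m$ has every $m$-vertex member of $\cX$ as an induced subgraph. This gives the first statement. For the second, note that the classes in (T1) are closed under induced subgraphs. In (T2) and (T3), an induced subgraph stays in its class or is a union of four cliques, and $f\notin\cC_4(m)$ when $r=4$.
\end{proof}

The next two structures play the roles of the apex structure and the matching structures in~\cite{linchen}.

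\begin{defn}[\bf split vertex structure]
A \emph{split vertex structure} consists of a $3$-frame $A_1,A_2,A_3$ of size $2m$ and a further vertex $v$ that has at least $m$ neighbors and at least $m$ non-neighbors in $A_1$.
\end{defn}

\begin{lem}\label{lem:split}
If $(m,f)$ is $3$-sensitive, then every graph with a split vertex structure contains $(m,f)$.
\end{lem}
\begin{proof}
For $i\in\{2,3\}$, shrink $A_i$ to $m$ vertices to which $v$ is complete or anticomplete, and set $\tau_i:=1$ or $\tau_i:=0$ accordingly. Let $x+y+z=m-1$. We select $v$ and $x,y,z$ vertices of $A_1,A_2,A_3$. The number of neighbors of $v$ selected in $A_1$ can be anything from $0$ to $x$. So we obtain every number of edges in $[g,g+x]$, where
\[
g=g(x,y,z):=\binom x2+\binom y2+\binom z2+\tau_2y+\tau_3z .
\]
We have to find a triple with $g\le f\le g+x$.

Take a graph in $\cP_3$ with $m$ vertices and $f$ edges, and let $x_0,y_0,z_0,|W|$ be the sizes of its cliques. Then $|W|\ge1$, because $f\notin\cC_3(m)$. The triple $(x,y,z):=(x_0+|W|-1,y_0,z_0)$ satisfies
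\[
g\le\binom m2-(xy+yz+zx)\le\binom m2-(x_0y_0+y_0z_0+z_0x_0)=f .
\]
Starting from it, we repeatedly move one unit from $y$ or $z$ to $x$ until we reach $(m-1,0,0)$. There $g+x=\binom m2\ge f$. A single move raises $g$ by at most the old value of $x$. So the first triple with $g+x\ge f$ still has $g\le f$.
\end{proof}

\begin{defn}[\bf matching structure]
A graph is a \emph{matching structure} if it arises from a union of three cliques $A_1,A_2,A_3$ by changing the adjacency of $m$ disjoint pairs, where:
\begin{itemize}
\item[(M1)] Either all the pairs join $A_1$ to $A_2$, or all of them lie inside $A_1$.
\item[(M2)] Every $A_i$ has at least $m$ vertices that belong to none of the pairs.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:matching}
If $(m,f)$ is $3$-sensitive, then every matching structure contains $(m,f)$.
\end{lem}
\begin{proof}
Let $x+y+z=m$ and $q(x,y,z):=\binom x2+\binom y2+\binom z2$. Selecting $x,y,z$ vertices of $A_1,A_2,A_3$, we obtain $q(x,y,z)+j$ edges for any $0\le j\le\min\{x,y\}$ in the first case of (M1). In the second case we obtain $q(x,y,z)-j$ edges for any $0\le j\le x/2$.

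By~\eqref{eq:t3} we can choose $x\ge y\ge z\ge0$ such that $q:=q(x,y,z)$ is maximum subject to $q\le f$. We may assume $q<f$. Lemma~\ref{lem:t2} implies $z\ge1$. Now
\[
q(x,y+1,z-1)=q+(y-z)+1\qquad\text{and}\qquad q(x+1,y-1,z)=q+(x-y)+1,
\]
and by maximality both values exceed $f$. Thus $1\le f-q\le d:=\min\{y-z,x-y\}$.

In the first case we use $(x,y,z)$ and $j:=f-q\le y$. In the second case we use whichever of the two new triples has value $q+d+1$. Its first entry is at least $x$, and $j:=q+d+1-f$ satisfies $1\le j\le d\le(x-z)/2\le x/2$.
\end{proof}

\section{Edge numbers from quadratic forms}\label{sec:forms}
We now determine which pairs $(n,e)$ are realized by unions of cliques and by the test classes.

\begin{lem}[\bf three cliques]\label{lem:three}
We have $|\cC_3(n)|=o(n^2)$.
\end{lem}
\begin{proof}
Let $e=\binom x2+\binom y2+\binom z2$ with $x+y+z=n$. With $u:=x-y$ and $v:=y-z$,
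\begin{equation}\label{eq:three}
3(2e+n)-n^2=2(u^2+uv+v^2).
\end{equation}
A prime $p\equiv2\pmod3$ that divides $u^2+uv+v^2$ divides both $u$ and $v$. So no such prime divides $u^2+uv+v^2$ exactly once. The reciprocals of these primes have a divergent sum, and therefore the values of $u^2+uv+v^2$ have density $0$. The lemma follows, since the left side of~\eqref{eq:three} determines $e$ and is at most $2n^2$.
\end{proof}

\begin{defn}[\bf exceptional numbers]
Let $\Delta(n,e):=8e+4n-n^2$. We denote by $E_n$ the set of all $e$ for which $\Delta(n,e)$ is positive and has a core that is $7$ modulo $8$. Moreover,
\[
\theta_n:=\begin{cases}0&\text{if $n$ is odd,}\\ 1/12&\text{if $n\equiv0\pmod4$,}\\ 1/4&\text{if $n\equiv2\pmod4$.}\end{cases}
\]
\end{defn}

We will often use that
\begin{equation}\label{eq:parity}
\Delta(n,e)\equiv3\pmod8\ \text{ for odd }n,\qquad\text{and}\qquad\Delta(2\nu,e)/4=2e+2\nu-\nu^2 .
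\end{equation}
The passage from four cliques to three squares below goes back to Cauchy's proof of the polygonal number theorem; see~\cite{nat}.

\begin{lem}\label{lem:exc}
We have $E_n\cap\cC_4(n)=\emptyset$. Moreover, $|I\cap E_n|=\theta_n|I|+O(\log n)$ for every interval $I$ of integers $e\le\binom n2$ with $\Delta(n,e)>0$.
\end{lem}
\begin{proof}
If $e=\sum_{i\in[4]}\binom{x_i}2$ and $\sum_{i\in[4]}x_i=n$, then
\[
\Delta(n,e)=(x_1+x_2-x_3-x_4)^2+(x_1-x_2+x_3-x_4)^2+(x_1-x_2-x_3+x_4)^2 .
\]
So $e\notin E_n$ by Gauss' theorem.

For the count we use~\eqref{eq:parity}. If $n$ is odd, then $E_n=\emptyset$. If $n\equiv2\pmod4$, then $\Delta/4$ runs through consecutive odd numbers, and every fourth one is $7$ modulo $8$. If $n\equiv0\pmod4$, then $\Delta/4$ runs through consecutive even numbers. For $i\ge1$, the numbers $4^i(8j+7)$ form one in every $4^{i+1}$ of these. Only $O(\log n)$ values of $i$ occur, and $\sum_{i\ge1}4^{-i-1}=1/12$.
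\end{proof}

\begin{lem}[\bf four cliques]\label{lem:four}
For every $\eps>0$ there is an $N_0$ with the following property. Let $n$ be sufficiently large and let $(n,e)$ have density in $[1/4+\eps,1/2-\eps]$. If the core of $\Delta(n,e)$ is at least $N_0$ and is not $7$ modulo $8$, then $(n,e)$ is realized by a union of four cliques, each of size at least $2$.

In particular, all but $O(\log n)$ of the numbers $e\notin E_n$ in this range belong to $\cC_4(n)$.
\end{lem}
\begin{proof}
If $\alpha$ is the density, then $\Delta:=\Delta(n,e)=(4\alpha-1)n^2+4(1-\alpha)n$. So
\begin{equation}\label{eq:range}
4\eps n^2\le\Delta\le(1-3\eps)n^2 .
\end{equation}
We apply (D1) with $\delta:=\eps/2$ to the core and multiply by a power of $2$. This gives $\Delta=u^2+v^2+w^2$ with
\[
|u|+|v|+|w|\le(1+\eps)\sqrt\Delta\le(1-\eps/2)\,n .
\]
If $n$ is odd, then $u,v,w$ are odd by~\eqref{eq:parity}. After changing the sign of $w$ if necessary, $4$ divides $n+u+v+w$. If $n=2\nu$, then $u,v,w$ are even and $(u+v+w)/2\equiv\Delta/4\equiv\nu\pmod2$. So again $4$ divides $n+u+v+w$. In both cases the four numbers
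\[
\frac{n+u+v+w}4,\quad\frac{n+u-v-w}4,\quad\frac{n-u+v-w}4,\quad\frac{n-u-v+w}4
\]
are integers, and they are at least $\eps n/8\ge2$. Their sum is $n$, and the sum of their squares is $(n^2+\Delta)/4=2e+n$. So they are the sizes of the required cliques.

Finally, at most $O(N_0\log n)$ positive integers up to $n^2$ have a core below $N_0$.
\end{proof}

\begin{lem}\label{lem:Q}
Let $\eps>0$, let $n$ be sufficiently large, and let $(n,e)$ have density in $[1/4+\eps,1/2-\eps]$. If $e\notin\cC_4(n)$, then all six classes in (T2) and (T3) realize $(n,e)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:four}, the core of $\Delta(n,e)$ is below $N_0$ or is $7$ modulo $8$. By~\eqref{eq:parity} and~\eqref{eq:range} it follows that $n=2\nu$ is even, and that $M:=\Delta(n,e)/4$ satisfies $M\equiv0\pmod4$ or $M\equiv7\pmod8$. Since $M\equiv\nu\pmod2$, in both cases each of the numbers
\[
\Delta(n,e\pm1)/4=M\pm2\qquad\text{and}\qquad\Delta(n+2,e)/4=M+1-2\nu
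\]
is $1$ or $2$ modulo $4$. The numbers $\Delta(n-1,e)$, $\Delta(n+1,e)$ and $\Delta(n+3,e)$ are $3$ modulo $8$. So all six cores are of order $n^2$, and none is $7$ modulo $8$. We apply Lemma~\ref{lem:four} with $\eps/2$. Then each of the pairs $(n,e\pm1)$ and $(n-1+j,e)$, $j\in\{0,2,3,4\}$, is realized by a union of four cliques of size at least $2$.

Adding an edge to the graph for $(n,e-1)$ gives a member of $\cQ_+$. Deleting an edge from the graph for $(n,e+1)$ gives a member of $\cQ_-$. For $\cQ_0$ we add an isolated vertex to the graph for $(n-1,e)$. For $j\ge2$ we take the graph for $(n-1+j,e)$, choose one vertex in each of the first $j$ cliques, and identify these vertices. The result lies in $\cQ_j$ and has $n$ vertices and $e$ edges.
\end{proof}

The link between $xy+yz+zx$ and binary quadratic forms in the next proof is classical; see~\cite{bc}.

\begin{lem}\label{lem:P}
Let $\eps>0$, let $n$ be sufficiently large, and let $(n,e)$ have density in $[1/3+\eps,1/2-\eps]$. Then both $\cP_2$ and $\cP_3$ realize $(n,e)$.
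\end{lem}
\begin{proof}
Let $\bar e:=\binom n2-e$, so that $(1+\eps)n^2/4\le\bar e\le(1/3-\eps/2)n^2$. We need $x,y,z\ge0$ with $x+y+z\le n$ for which the respective expression in~\eqref{eq:nonedges} equals $\bar e$. We use (D2) with $\delta:=\eps/3$. The resulting integers satisfy
\begin{equation}\label{eq:ABC}
A+C-B/2\le(1+3\eps/4)\,\sqrt{3N}/2 .
\end{equation}

For $\cP_3$ we take $N:=4\bar e$. Then $B$ is even. Let $z:=B/2$, $x:=A-z$ and $y:=C-z$. These numbers are nonnegative, and $xy+yz+zx=AC-z^2=\bar e$. As $\sqrt{3N}/2\le(1-3\eps/4)n$, we get $x+y+z=A+C-B/2\le n$ from~\eqref{eq:ABC}.

For $\cP_2$ we take $N:=4\bar e-n^2$. This number is $0$ or $3$ modulo $4$, and $\eps n^2\le N\le(1/3-2\eps)n^2$. Then $B\equiv n\pmod2$ and $B<n$. Let $x:=A$, $y:=C$ and $z:=(n-B)/2$. We have $xy+z(n-z)=AC+(n^2-B^2)/4=\bar e$. As $\sqrt{3N}\le(1-3\eps)n$, we get $x+y+z=n/2+(A+C-B/2)\le n$ from~\eqref{eq:ABC}.
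\end{proof}

\section{The forcing density}\label{sec:main}
Again $(m,f)$ is a special pair of rank $r\in\{3,4\}$. We first show that, for a sensitive pair, one large frame determines the shape of the whole graph.

\begin{lem}\label{lem:rigid4}
Let $r=4$ and let $(m,f)$ be $4$-sensitive. Then every $(m,f)$-free graph with a $4$-frame of size $3m$ is a union of four cliques.
\end{lem}
\begin{proof}
Let $A_1,\ldots,A_4$ be the frame and let $v$ be a vertex outside it. In every $A_i$ choose $m$ vertices that are all neighbors or all non-neighbors of $v$. Let $j$ be the number of cliques in which we chose neighbors. If $j\ne1$, then $v$ and the chosen vertices induce a graph in $\cQ_j$, which contains $(m,f)$ by Lemma~\ref{lem:test}. So $j=1$ for every choice. In particular, no $A_i$ allows both options. Hence there is an index $i(v)$ such that $v$ has fewer than $m$ non-neighbors in $A_{i(v)}$ and fewer than $m$ neighbors in every other $A_i$. We call these few vertices \emph{wrong} for $v$. For $v\in A_i$ we set $i(v):=i$, and no vertex of the frame is wrong for $v$.

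Suppose that two vertices $u\ne v$ are adjacent with $i(u)\ne i(v)$, or non-adjacent with $i(u)=i(v)$. Remove $u$, $v$ and all vertices that are wrong for them from the frame. Every $A_i$ keeps at least $m$ vertices. Together with $u$ and $v$, the remaining vertices induce a graph in $\cQ_+$ or $\cQ_-$, contradicting Lemma~\ref{lem:test}. So the four sets $\{v\mid i(v)=i\}$ are pairwise anticomplete cliques.
\end{proof}

\begin{lem}\label{lem:rigid3}
Let $(m,f)$ be $3$-sensitive and $L:=3m^2+3m$. There is a constant $K=K(m)$ such that every $(m,f)$-free graph $G$ with $n$ vertices, $e$ edges and a $3$-frame of size $L$ satisfies one of the following conditions.
\begin{itemize}
\item[(S1)] $G$ has a $4$-frame of size $3m$.
\item[(S2)] There are $n'$ and $e'\in\cC_3(n')$ with $|n-n'|\le K$ and $|e-e'|\le K$.
\end{itemize}
\end{lem}
\begin{proof}
Let $A_1,A_2,A_3$ be the frame, and assume that (S1) fails. By Lemma~\ref{lem:split}, a vertex $v$ outside the frame has, in each $A_i$, either fewer than $m$ non-neighbors or fewer than $m$ neighbors. Its \emph{type} $T(v)$ is the set of all $i\in[3]$ for which it has fewer than $m$ non-neighbors in $A_i$. The vertices of $A_i$ get the type $\{i\}$. Let
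\[
V_i:=\{v\mid T(v)=\{i\}\}\qquad\text{and}\qquad U:=V(G)\setminus(V_1\cup V_2\cup V_3).
\]
A vertex $u\in V_i$ is \emph{wrong} for a vertex $v\ne u$ if they are adjacent and $i\notin T(v)$, or non-adjacent and $i\in T(v)$. On $V_1\cup V_2\cup V_3$ this relation is symmetric. Every $A_i$ has fewer than $m$ vertices that are wrong for a given $v$, and none if $v$ lies in the frame.

For a vertex set $W$, let $A_i^W$ be obtained from $A_i$ by removing $W$ and all vertices that are wrong for some member of $W$. Then $|A_i^W|\ge L-m|W|$.

\claim{1} $|U|<5\rho(3m)$.

\claimproof Otherwise $\rho(3m)$ vertices of $U$ share one of the five types $T$ with $|T|\ne1$. By Lemma~\ref{lem:ramsey} they include a clique $W$ of size $3m$. Each $A_i^W$ has at least $3m$ vertices. It is complete to $W$ if $i\in T$, and anticomplete to $W$ otherwise. If $T=\emptyset$, then (S1) holds. If $|T|\in\{2,3\}$, then the four cliques induce a graph in $\cP_{|T|}$, which contains $(m,f)$ by Lemma~\ref{lem:test}. Both are impossible.\claimend

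Let $d:=\rho(m)+m$.

\claim{2} For every vertex $v$ and every $i\in[3]$, fewer than $d$ vertices of $V_i$ are wrong for $v$.

\claimproof Suppose that this fails, say for $i=1$. Then at least $\rho(m)$ of the wrong vertices lie in $V_1\setminus A_1$, and they include a clique $W$ of size $m$. Let $W':=W\cup\{v\}$. All vertices of $W$ have type $\{1\}$. So $A_1^{W'}\cup W$, $A_2^{W'}$ and $A_3^{W'}$ form a $3$-frame of size $2m$ that avoids $v$. The vertex $v$ is complete to one of $A_1^{W'}$ and $W$, and anticomplete to the other. This is a split vertex structure, contradicting Lemma~\ref{lem:split}.\claimend

Let $F$ be the graph on $V_1\cup V_2\cup V_3$ in which two vertices are joined if they are wrong for each other.

\claim{3} $F$ has fewer than $108md^2$ edges.

\claimproof By Claim~2, all degrees in $F$ are below $3d$. So, given an edge of $F$, fewer than $18d^2$ edges meet its ends or their neighbors. If the claim fails, then a greedy choice yields an induced matching of $6m$ edges in $F$. There are six possibilities for the classes $V_i,V_j$ containing the ends of an edge, so $m$ of these edges agree in this respect. Let $W$ be the set of their $2m$ ends. Every $A_i^W$ has at least $m$ vertices, and the $m$ chosen edges are the only edges of $F$ inside $W\cup A_1^W\cup A_2^W\cup A_3^W$. After renumbering the cliques, this set induces a matching structure in $G$. This contradicts Lemma~\ref{lem:matching}.\claimend

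Now let $n_i:=|V_i|$, and let $\ell_i$ be the number of vertices $v\in U$ with $i\in T(v)$. By Claim~2, the number $e$ differs by at most $|E(F)|+3d|U|+|U|^2$ from
\[
\sum_{i\in[3]}\left(\binom{n_i}2+\ell_in_i\right)=\sum_{i\in[3]}\binom{n_i+\ell_i}2-\sum_{i\in[3]}\binom{\ell_i}2 .
\]
By Claims~1 and~3, the numbers $|U|$, $\ell_i$ and $|E(F)|$ are bounded in terms of $m$. So (S2) holds with $n':=\sum_i(n_i+\ell_i)$ and $e':=\sum_i\binom{n_i+\ell_i}2$.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{theo:main}
Let $(m,f)$ be a special pair of rank $r\in\{3,4\}$. Then, as $n\to\infty$, the following table holds.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|c}
$r$&the pair $(m,f)$ is&$s_n(m,f)$&$\sigma(m,f)$\\\hline
$3$&not $3$-sensitive&$1/3+o(1)$&$1/3$\\
$3$&$3$-sensitive&$1/2+o(1)$&$1/2$\\\hline
$4$&not $4$-sensitive&$1/4+o(1)$&$1/4$\\
$4$&$4$-sensitive but not $3$-sensitive&$1/4+\theta_n/12+o(1)$&$13/48$\\
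$4$&$4$-sensitive and $3$-sensitive&$1/4+\theta_n/4+o(1)$&$5/16$
\end{tabular}
\end{center}
\end{theo}
\begin{proof}
Fix a small $\eps>0$ and let $n$ be large. We call $e$ \emph{forced} if $e\in S_n(m,f)$, and \emph{avoidable} otherwise. We ignore all $e$ whose density is within $\eps$ of $0$, $1/4$, $1/3$ or $1/2$. This changes $s_n(m,f)$ by $O(\eps)$, and at the end we let $\eps$ tend to $0$.

Every $e$ of density at least $1/2$ is avoidable. Indeed, take a union of two cliques with $t_2(n)\le e$ edges and add edges arbitrarily. Then any $m$ vertices span at least $t_2(m)$ edges, and $t_2(m)>f$ by Lemma~\ref{lem:t2}.

Every $e$ with density in $[\eps,1/r-\eps]$ is forced. Indeed, by Lemma~\ref{lem:frame} an $(m,f)$-free graph of this density would have an $(r+1)$-frame of size $m$. Such a frame contains $(m,f)$, as $f\in\cC_{r+1}(m)$.

Let $J_3$ and $J_4$ be the sets of all $e$ with density in $[1/3+\eps,1/2-\eps]$ and $[1/4+\eps,1/3-\eps]$, respectively. It remains to consider $J_3$ and, if $r=4$, also $J_4$.

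\claim{1} If $(m,f)$ is not $3$-sensitive, then every $e\in J_3$ is avoidable. If it is $3$-sensitive, then for all but $o(n^2)$ numbers $e\in J_3$, every $(m,f)$-free graph with $n$ vertices and $e$ edges has a $4$-frame of size $3m$.

\claimproof In the first case, one of $\cP_2$ and $\cP_3$ consists of $(m,f)$-free graphs by Lemma~\ref{lem:test}, and this class realizes $(n,e)$ by Lemma~\ref{lem:P}. In the second case, Lemma~\ref{lem:frame} with $k=2$ provides a $3$-frame of size $3m^2+3m$, so Lemma~\ref{lem:rigid3} applies. By Lemma~\ref{lem:three}, only $o(n^2)$ numbers $e$ satisfy (S2).\claimend

If $r=3$, then an $(m,f)$-free graph has no $4$-frame of size $3m$. So Claim~1 gives the first two rows of the table.

Now let $r=4$. Then all unions of four cliques are $(m,f)$-free. By Lemma~\ref{lem:four}, all but $O(\log n)$ numbers in $(J_3\cup J_4)\setminus E_n$ are avoidable. We are left with the numbers $e\in(J_3\cup J_4)\cap E_n$. By Lemma~\ref{lem:exc} they do not belong to $\cC_4(n)$.

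Suppose that $(m,f)$ is not $4$-sensitive. By Lemma~\ref{lem:test}, one of the classes in (T2) and (T3) consists of $(m,f)$-free graphs. By Lemma~\ref{lem:Q} it realizes $(n,e)$. So $e$ is avoidable, and we obtain the third row.

Suppose that $(m,f)$ is $4$-sensitive. As $e\notin\cC_4(n)$, Lemma~\ref{lem:rigid4} shows that no $(m,f)$-free graph with $n$ vertices and $e$ edges has a $4$-frame of size $3m$. So all numbers in $J_4\cap E_n$ are forced, by Lemma~\ref{lem:frame} with $k=3$. By Lemma~\ref{lem:exc} they contribute $\theta_n/12$ to $s_n(m,f)$, up to $O(\eps)+o(1)$. By Claim~1, the numbers in $J_3\cap E_n$ are all avoidable if $(m,f)$ is not $3$-sensitive. Otherwise all but $o(n^2)$ of them are forced, and they contribute a further $\theta_n/6$. This gives the last two rows, since the largest value of $\theta_n$ is $1/4$.
\end{proof}

\begin{rem}
The row of a given pair is found by inspecting $O(m^3)$ quadruples of clique sizes. Conjecture~A holds exactly in the first and third rows, and Conjecture~B fails exactly in the last two.
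\end{rem}

\section{Counterexamples}\label{sec:ex}
We begin with two examples that can be checked by hand.

\begin{theo}\label{theo:examples}
\begin{enumerate}
\item[(1)] The pair $(59,630)$ is special of rank $3$, and $\sigma(59,630)=1/2$.
\item[(2)] The pair $(38,325)$ is special of rank $4$, and $s_n(38,325)=1/4+\theta_n/4+o(1)$. So $\sigma(38,325)=5/16$, while $\liminf_{n\to\infty}s_n(38,325)=1/4$.
\end{enumerate}
\end{theo}
\begin{proof}
(1) We have $630=\binom{36}2=\binom{59}2-\binom{47}2=14\cdot45$. For this pair the left side of~\eqref{eq:three} is $2\cdot238$. The number $238$ is divisible by $2$ exactly once, so it is not of the form $u^2+uv+v^2$. Thus $630\notin\cC_3(59)$. Cliques of sizes $30,19,7,3$ have $435+171+21+3=630$ edges, so the rank is $3$. The number of non-edges is
\[
1081=21\cdot23+13\cdot(59-13)=23\cdot23+23\cdot12+12\cdot23,
\]
where $21+23+13\le59$ and $23+23+12\le59$. By~\eqref{eq:nonedges} the pair is $3$-sensitive.

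(2) We have $325=\binom{26}2=\binom{38}2-\binom{28}2=13\cdot25$. Since $\Delta(38,325)=4\cdot327$ and $327\equiv7\pmod8$, Lemma~\ref{lem:exc} gives $325\notin\cC_4(38)$. The following clique sizes show that all eight test classes realize $(38,325)$. For $\cP_2$ and $\cP_3$ we count the non-edges, of which there must be $378$.
\begin{center}
\begin{tabular}{c|l|l}
class&clique sizes&count\\\hline
$\cP_2$&$6,23,8,1$&$6\cdot23+8\cdot30=378$\\
$\cP_3$&$8,9,18,3$&$72+162+144=378$\\\hline
$\cQ_0$&$25,7,3,2$&$300+21+3+1=325$\\
$\cQ_2$&$23,9,3,2$&$253+36+3+1+32=325$\\
$\cQ_3$&$23,7,6,1$&$253+21+15+0+36=325$\\
$\cQ_4$&$23,8,4,2$&$253+28+6+1+37=325$\\
$\cQ_+$&$25,6,4,3$&$300+15+6+3+1=325$\\
$\cQ_-$&$25,6,5,2$&$300+15+10+1-1=325$
\end{tabular}
\end{center}
The graph in $\cQ_0$ is a union of five cliques, so the rank is $4$. Both statements now follow from Theorem~\ref{theo:main}.
\end{proof}

For large $m$, and away from the boundary densities, no test is needed.

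\begin{prop}\label{prop:large}
Let $\eps>0$, and let $(m,f)$ be a special pair of density $\alpha$ with $m$ sufficiently large.
\begin{enumerate}
\item[(1)] If $\alpha\in[1/3+\eps,1/2-\eps]$ and $f\in\cC_4(m)\setminus\cC_3(m)$, then the rank is $3$ and $\sigma(m,f)=1/2$.
\item[(2)] If $\alpha\in[1/3+\eps,1/2-\eps]$ and $f\notin\cC_4(m)$, then the rank is $4$ and $\sigma(m,f)=5/16$.
\item[(3)] If $\alpha\in[1/4+\eps,1/3-\eps]$ and $f\notin\cC_4(m)$, then the rank is $4$ and $\sigma(m,f)=13/48$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Lemmas~\ref{lem:Q} and~\ref{lem:P} to $(n,e):=(m,f)$. In (1) and (2) the pair is $3$-sensitive. In (3) it is not, by~\eqref{eq:t3} and $f<t_3(m)$. In (2) and (3) it is $4$-sensitive, and the graph in $\cQ_0$ shows that the rank is $4$. Now use Theorem~\ref{theo:main}.
\end{proof}

To produce infinitely many special pairs, we follow~\cite{hmz} and solve a Pell equation along a linear family of solutions of $\binom a2+\binom b2=\binom m2$. Our first family is the mirror image of theirs.

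\begin{theo}\label{theo:infinite}
Each of the three cases of Proposition~\ref{prop:large} occurs for infinitely many special pairs. Hence Conjecture~A has infinitely many counterexamples in each of the ranks $3$ and $4$, and Conjecture~B has infinitely many counterexamples.
\end{theo}
\begin{proof}
Consider the following three families, where $f:=\binom a2$ and $p(t):=m^2-4f$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c|c}
&$m$&$a$&$b$&$p(t)$&$t_0$&$p(t_0)$\\\hline
(1)&$5t-1$&$3t$&$4t-1$&$7t^2-4t+1$&$12$&$31^2$\\
(2)&$29t-20$&$20t-14$&$21t-14$&$41t^2-20$&$2$&$12^2$\\
(3)&$65t-23$&$33t-11$&$56t-20$&$2047t^2-1472t+265$&$-3$&$152^2$
\end{tabular}
\end{center}
In each row, $a(a-1)+b(b-1)=m(m-1)$ holds identically in $t$. If $t$ is large and $p(t)=d^2$ with an integer $d\ge0$, then $c:=(m-d)/2$ is a positive integer with $c(m-c)=f$. So $(m,f)$ is special.

\claim{1} In each row, $p(t)$ is a square for infinitely many positive $t\equiv t_0\pmod{32}$.

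\claimproof Write $p(t)=p_2t^2+p_1t+p_0$, and let $D:=4p_2$ and $X:=2p_2t+p_1$. Then $p(t)=d^2$ is equivalent to
\begin{equation}\label{eq:pell}
X^2-Dd^2=p_1^2-4p_2p_0 .
\end{equation}
The entry $t_0$ gives a solution $(X_0,d_0)$ with $d_0>0$. We have $X_0+d_0\sqrt D>0$, because $X_0>0$ in rows (1) and (2), and the right side of~\eqref{eq:pell} is $-3036<0$ in row (3). Since $D$ is not a square, $u^2-Dv^2=1$ has a solution in positive integers. Passing to a power of $u+v\sqrt D$, we may assume $u\equiv1$ and $v\equiv0\pmod{64p_2}$. Then
\[
X_i+d_i\sqrt D:=(X_0+d_0\sqrt D)(u+v\sqrt D)^i
\]
defines solutions of~\eqref{eq:pell} with $X_i\to\infty$ and $X_i\equiv X_0\pmod{64p_2}$. The numbers $(X_i-p_1)/(2p_2)$ are the required values of $t$.\claimend

Let $t$ tend to infinity along these values. The density of $(m,f)$ tends to $9/25$, $400/841$ and $1089/4225$, respectively. The first two limits lie in $(1/3,1/2)$, and the third lies in $(1/4,1/3)$.

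In row (1), $t$ is even. The left side of~\eqref{eq:three} for $(m,f)$ equals $2(t^2+8t-2)$, and $t^2+8t-2\equiv2\pmod4$. So $f\notin\cC_3(m)$. As $m$ is odd, \eqref{eq:parity} and Lemma~\ref{lem:four} give $f\in\cC_4(m)$ for large $t$.

In rows (2) and (3), $\Delta(m,f)=4a(a-1)+4m-m^2$ is a polynomial in $t$ with integer coefficients. Its values at $t_0$ are $1308$ and $444$, and both are $28$ modulo $32$. So for all our large values of $t$, the core of $\Delta(m,f)$ is $7$ modulo $8$, and $f\notin\cC_4(m)$ by Lemma~\ref{lem:exc}.

Thus row $(i)$ falls under case $(i)$ of Proposition~\ref{prop:large}. In rows (2) and (3), the sequence $s_n(m,f)$ has no limit by Theorem~\ref{theo:main}.
\end{proof}

\end{document}
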